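\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Error bounds for the uniform asymptotic expansion of the zeros of the Bessel function $J_\nu(x)$ of complex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olver's uniform expansion of the zeros $j_{\nu,m}$ of $J_\nu(x)$ is shown to hold for negative and complex $\nu$, in the whole plane cut along a ray from the point where its terms become singular. For every $m$ and every number of terms, the error is bounded by a multiple of the first neglected term. The multiple is explicit and elementary in a half-plane containing $\Re\nu\ge\frac14-m$. Beyond the Stokes line that bounds this half-plane, its best value is found up to a constant factor. For real $\nu$ the bounds are two-sided, and they imply Dunster's bounds for three terms and $\nu\ge1$.
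\end{abstract}

\section{Introduction and main result}

For $\nu>0$ let $j_{\nu,m}$ be the $m$th positive zero of $J_\nu(x)$. Olver \cite{Olver54} proved that, uniformly for $m=1,2,3,\ldots$,
\begin{equation}\label{exp}
j_{\nu,m}\sim\sum_{s=0}^\infty T_s,\qquad T_s=\nu^{1-2s}z_{m,s}\qquad(\nu\to\infty).
\end{equation}
Dunster \cite{DunsterA} expressed the $z_{m,s}$ as elementary functions of $z_{m,0}$. In \cite{DunsterB} he bounded the error after three terms when $\nu\ge1$, verifying several steps numerically. Among other results, Qu and Wong \cite{QW} bounded $j_{\nu,m}$ by partial sums of the expansion for fixed $m$, and Nemes \cite{Nemes} showed that McMahon's expansion is enveloping for $|\nu|<\frac12$. Filonov, Levitin, Polterovich and Sher \cite{FLPS} obtained enclosures for all $\nu\ge0$ from the phase function. Expansions for zeros of Bessel functions of purely imaginary order are given in \cite{DunsterC}.

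Here we bound the error in \eqref{exp} for any number of terms and for complex $\nu$. The main result is Theorem~\ref{main}. In Section~\ref{s2} we deduce it from Theorems~\ref{cont} and~\ref{rep}, which are proved in Sections~\ref{s3} and~\ref{s4}. The lemmas are proved in Appendix~\ref{sA}.

Let $\mathrm a_m$ be the $m$th negative zero of $\mathrm{Ai}$, and put
\[
t_m=\tfrac23|\mathrm a_m|^{3/2},\qquad \rho=\pi\nu+t_m=|\rho|e^{i\theta}.
\]
By Lemma~\ref{airy} below, $m-\frac14<t_m/\pi\le m-\frac16$. The leading coefficient $z=z_{m,0}$ solves
\begin{equation}\label{xi}
\xi(z):=(z^2-1)^{1/2}-\operatorname{arcsec}z=t_m/\nu .
\end{equation}
The function $\xi$ maps the exterior of Olver's eye-shaped region conformally onto the complement of $[-\pi,0]$ (see \cite[Chap.~11, \S10]{Olver}). Hence $T_0=\nu z_{m,0}$ is holomorphic in the cut plane $|\theta|<\pi$, including $\nu=0$. We shall see that $j_{\nu,m}$ and all the $T_s$ also continue analytically to this cut plane, and we use the same symbols for the continuations. The elementary formulas persist. For example,
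\[
T_1=\frac{T_0}{(T_0^2-\nu^2)^{1/2}}\left\{\frac{3T_0^2+2\nu^2}{24(T_0^2-\nu^2)^{3/2}}-\frac5{72t_m}\right\}.
\]
At the tip $\rho=0$ of the cut, $z_{m,0}=-1$ and $T_1$ is infinite. The error to be bounded is
\[
R_N=j_{\nu,m}-\sum_{s=0}^{N-1}T_s .
\]
Throughout, $c$ and $C$ are positive constants that depend only on their subscripts, and $\asymp$ denotes two-sided bounds with such constants.

\begin{theorem}\label{main}
Let $m,N\ge1$ and $|\theta|<\pi$. Then $T_N\ne0$, and the following hold.

\textup{(i)} In the half-plane $\Re\nu>-t_m/\pi$,
\[
|R_N|\le\sec(\tfrac12\theta)\,|T_N|\times
\begin{cases}1,&|\theta|\le\frac14\pi,\\ |\csc2\theta|,&\frac14\pi<|\theta|<\frac12\pi.\end{cases}
\]

\textup{(ii)} For all real $\nu>-t_m/\pi$ we have $(-1)^{N-1}T_N>0$ and
\[
\left\{1+\frac{(N+2)(2N+1)}{2\rho^2}\right\}^{-1}<\frac{R_N}{T_N}<1 .
\]

\textup{(iii)} For $0<\delta<\frac12\pi$,
\[
|R_N|\le C_\delta\sqrt N\,|T_N|\times
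\begin{cases}1,&|\theta|\le\frac12\pi,\\ |\csc\theta|^{2N},&\frac12\pi<|\theta|\le\pi-\delta.\end{cases}
\]
For each $\theta$ in the second range and all large $N$, the supremum of $|R_N/T_N|$ over $m$ and $|\rho|$ is at least $c_\delta\sqrt N|\csc\theta|^{2N}$.
\end{theorem}

\begin{remark}
Neither $m$ nor $|\nu|$ is required to be large. The upper bound $1$ in (ii) is best possible, as the lower bound shows. We have not computed $C_\delta$, and we do not claim that the factor $\sec\frac12\theta$ is optimal. If $|\rho|\ge1$, $|\theta|\le\frac12\pi$ and $N=\lceil|\rho|\rceil$, then (iii) and \eqref{size} give the exponentially small error
\[
|R_N|\le C\,B(t_m,|\rho|)\,e^{-2|\rho|},\qquad\text{where}\quad
B(\sigma,\tau):=\left\{\frac{1+\sigma+\tau}{1+\min(\sigma,\tau)}\right\}^{1/3}.
\]
\end{remark}

\begin{remark}
The main theorem of \cite{DunsterB} states that, for $\nu\ge1$,
\begin{equation}\label{dun}
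0.969746-\chi_m\nu^{-5/3}<R_3/T_3<1.013023+\chi_m\nu^{-5/3}.
\end{equation}
Here $\chi_m=2.297225\,\varsigma(1.01354z_{m,0})\{\frac38\pi(4m-1)\}^{-1/3}$ and $\varsigma(z)=\{\frac32\xi(z)\}^{1/3}(z^2-1)^{-1/2}$. Part (ii) improves both sides for every $m$ and $\nu\ge1$. Indeed $z\varsigma(z)$ increases \cite[Lemma~2.1]{DunsterB}, and $\nu(z_{m,0}^2-1)^{1/2}<t_m+\frac12\pi\nu$ by \eqref{xi}. Therefore
\[
\chi_m\nu^{-5/3}>\frac{2.26}{\nu(t_m+\frac12\pi\nu)}>\frac{14}{\rho^2},
\]
while $(0.969746-14y)(1+17.5y)<1$ for all real $y$. For $\nu=m=1$ the interval $(0.349,1.634)$ of \eqref{dun} is replaced by $(0.635,1)$.
\end{remark}

To prove Theorem~\ref{main} we replace $m$ by a continuous rank $\kappa$, as Elbert and Laforgia \cite{EL} did for real zeros, and let both rank and order be complex. Write
\[
p_\nu(x)=-H^{(1)}_\nu(x)/H^{(2)}_\nu(x),\qquad \lambda=\kappa+\nu,\qquad p=e^{2\pi i\kappa},\qquad q=e^{2\pi i\lambda}.
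\]
Thus $p_\nu(x)=1$ exactly when $J_\nu(x)=0$.

\begin{theorem}\label{cont}
There is a holomorphic function $\log X(\kappa,\lambda)$ on $\Re\kappa>0$, $\Re\lambda>0$, symmetric in its arguments and real when they are real, such that $p_\nu(X)=p$, and $X(m,m+\nu)=j_{\nu,m}$ for $\nu\ge0$.

For $\Re\nu>0$ and $0<\Re\kappa<\frac12$, write $X=S_\nu(\ell)$, where $\ell=\log(p^{-1}-1)$ and $-\pi<\Im\ell<0$. Then $\log S_\nu(\ell)$ continues holomorphically to
\begin{equation}\label{strip}
\Re\nu>0,\qquad-\pi<\Im\ell<2\pi\Re\nu .
\end{equation}
Moreover $\log X$ continues holomorphically to $\Re\kappa>\frac14$, $|\arg\lambda|<\pi$.
\end{theorem}

The next theorem represents the remainder by an integral. Nemes \cite{Nemes} used an integral of this kind, obtained from the inverse phase function at fixed real order. The property that allows complex orders here is (b).

\begin{theorem}\label{rep}
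There is a function $w(\sigma,\tau)$, analytic for $|\arg\sigma|<\pi$, $\tau>0$ and real for $\sigma>0$, with the following properties.

\textup{(a)} We have $|w|\le C(1+|\sigma|+\tau)^{1/3}e^{-2\tau}$, and for $|\theta|<\pi$
\begin{align}
T_s&=(-1)^{s-1}\rho^{1-2s}\int_0^\infty\tau^{2s-2}\,w(\tau t_m/\rho,\tau)\,d\tau&&(s\ge1),\label{mom}\\
j_{\nu,m}&=T_0+\int_0^\infty\frac{\rho\,w(\tau t_m/\rho,\tau)}{\rho^2+\tau^2}\,d\tau+\Omega&&(|\theta|\ne\tfrac12\pi),\label{int}
\end{align}
where $\Omega=0$ for $|\theta|<\frac12\pi$.

\textup{(b)} $\Re w>0$.

\textup{(c)} For $\sigma>0$ and $\tau\ge2$ we have $w\asymp B(\sigma,\tau)e^{-2\tau}$. For $\beta>0$ and $\tau>\log2$,
\begin{equation}\label{logder}
\left|\frac{d}{d\tau}\log w(\beta\tau,\tau)+2\right|\le\frac{3}{2(\tau-\log2)} .
\end{equation}

\textup{(d)} For $\frac12\pi<|\theta|\le\pi-\delta$ we have $|\Omega|\le C_\delta B(t_m,|\rho|)e^{-2|\Im\rho|}$. If also $|\Im\rho|=m\ge C_\delta$, then $|\Omega|\ge c_\delta e^{-2m}$.
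\end{theorem}

\section{Proof of Theorem \ref{main}}\label{s2}

By Theorem~\ref{rep}(b) and Herglotz's theorem, $w$ is a superposition with nonnegative weights of the functions $\sqrt\sigma$ and $\sqrt\sigma/(\sigma+y^2)$, $y\ge0$. Hence, when $\arg\sigma=-\theta$,
\begin{equation}\label{sector}
|\arg w|\le\tfrac12|\theta|,\qquad
\cos(\tfrac12\theta)\,w(|\sigma|,\tau)\le|w(\sigma,\tau)|\le\sec(\tfrac12\theta)\,w(|\sigma|,\tau).
\end{equation}
In particular $|w|\le\sec(\frac12\theta)\Re w$, and $T_N\neq0$ by \eqref{mom}. From \eqref{mom} and \eqref{int},
\begin{equation}\label{rem}
R_N-\Omega=(-1)^{N-1}\rho^{1-2N}\int_0^\infty\frac{\tau^{2N-2}w(\tau t_m/\rho,\tau)}{1+\tau^2/\rho^2}\,d\tau .
\end{equation}
It follows that
\begin{equation}\label{basic}
|R_N-\Omega|\le\sec(\tfrac12\theta)\,|T_N|\,\sup_{y>0}|1+ye^{-2i\theta}|^{-1}.
\end{equation}
The supremum is $1$ if $\cos2\theta\ge0$ and $|\csc2\theta|$ otherwise. This proves (i).

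For (ii), let $x=2\tau$ have probability density proportional to $\tau^{2N-2}w(\tau t_m/\rho,\tau)$. By \eqref{rem}, $R_N/T_N$ is the mean of $(1+x^2/4\rho^2)^{-1}$, so it is less than $1$. By \eqref{logder}, the ratio of this density to $(x-\log4)^{2N-1/2}e^{-x}$ is nonincreasing for $x>\log4$. Thus $x-\log4$ is stochastically dominated by a gamma variable with parameter $2N+\frac12$. The mean of $x^2$ is therefore at most
\[
(2N+\tfrac12+\log4)^2+2N+\tfrac12<(2N+1)(2N+4),
\]
and Jensen's inequality gives the lower bound.

For (iii), note that $B(y\sigma,y\tau)$ increases with $y$, while $y^{-1/3}B(y\sigma,y\tau)$ decreases. Hence \eqref{mom}, \eqref{sector} and Theorem~\ref{rep}(a),(c) give
\begin{equation}\label{size}
|T_N|\asymp_\delta\frac{\Gamma(2N-1)}{(2|\rho|)^{2N-1}}\,B\!\left(\frac{Nt_m}{|\rho|},N\right)\qquad(|\theta|\le\pi-\delta).
\end{equation}
By Theorem~\ref{rep}(d) and Stirling's formula,
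\[
\left|\frac{\Omega}{T_N}\right|\le C_\delta\sup_{y>0}\frac{y^{2N-1}e^{-y|\sin\theta|}}{\Gamma(2N-1)}\Bigl(1+\frac yN\Bigr)^{1/3}\le C_\delta\sqrt N\,|\csc\theta|^{2N}
\qquad(\tfrac12\pi<|\theta|\le\pi-\delta).
\]
The supremum in \eqref{basic} is at most $|\sec\theta|$. So the upper bound in (iii) holds whenever $|\theta|$ differs from $\frac12\pi$ by at least $\epsilon=\frac12N^{-1/2}$.

In the remaining range we use the maximum principle. Take a purely imaginary $\rho_0\neq0$, put $\zeta=\log(\rho/\rho_0)$, and consider the square $|\Re\zeta|\le\epsilon$, $|\Im\zeta|\le\epsilon$. There $R_N/T_N$ is holomorphic by Theorem~\ref{cont}, and the bounds above give $|R_N/T_N|\le C/|\Im\zeta|$. On the boundary $|\zeta^2-\epsilon^2|\le C\epsilon|\Im\zeta|$. Hence $|(\zeta^2-\epsilon^2)R_N/T_N|\le C\epsilon$ in the square, and so $|R_N/T_N|\le C/\epsilon$ on $\Re\zeta=0$, as required.

Finally let $\frac12\pi<|\theta|\le\pi-\delta$, $m=N$ and $|\rho|=N|\csc\theta|$. By \eqref{size}, $|T_N|\asymp_\delta N^{-1/2}e^{-2N}|\sin\theta|^{2N}$. The lower bound in Theorem~\ref{rep}(d), together with \eqref{basic}, gives the last assertion.\qed

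\section{Proof of Theorem \ref{cont}}\label{s3}

Hankel's approximations and their error bounds \cite[\S10.17]{DLMF} give
\[
p_\nu(x)=e^{2i(x-\pi\nu/2+\pi/4)}\left\{1+O\bigl((1+|\nu|^2)/|x|\bigr)\right\}\qquad(|x|\ge1+|\nu|^2,\ |\arg x|\le\tfrac34\pi).
\]
So for $|\kappa|\ge C(1+|\nu|^2)$ and $|\arg\kappa|\le\frac23\pi$, the equation $p_\nu(x)=p$ has exactly one root within distance $1$ of $\pi(\kappa+\frac12\nu-\frac14)$. The distance tends to $0$ as $\kappa\to\infty$. We call this the \emph{Hankel root}. It is symmetric in $\kappa$ and $\lambda$, because $p_{-\nu}=e^{2\pi i\nu}p_\nu$. We shall continue it analytically by deforming the elementary case $\nu=\frac12$. The construction is modelled on Thurston's grafting (see \cite{GM} for equations with poles), but uses no result of that theory.

The function
\[
\eta_\nu(s)=\frac1{1-p_\nu(e^s)}=\frac{H^{(2)}_\nu(e^s)}{2J_\nu(e^s)}
\]
is a quotient of independent solutions of $y''+(e^{2s}-\nu^2)y=0$. It is therefore a locally univalent map from $\mathbb C$ to the sphere. By \cite[\S10.11]{DLMF},
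\begin{equation}\label{mono}
\eta_\nu(s+\pi i)=\mathcal A(\eta_\nu(s)),\qquad\mathcal A(\eta):=1+e^{-2\pi i\nu}\eta .
\end{equation}
A \emph{lift} of a map $P$ is a continuous $g$ with $\eta_\nu\circ g=P$. Two lifts on a connected set coincide if they agree at one point, and a lift of a holomorphic map is holomorphic. By the implicit function theorem, a lift on a compact set persists under small changes of $\nu$ and $P$.

\medskip\noindent\emph{The model.} Let $\Re\nu>0$ and $D=D_1\cup D_2$, where
\begin{align*}
D_1&=\{\Re Z\ge\tfrac14\pi\}\cup\{0<\Re Z<\tfrac14\pi,\ \Re e^{2iZ}\le1,\ \Re e^{-2iZ}\le1\},\\
D_2&=\{Z\ne0,\ |\Re Z|<\tfrac14\pi,\ \Re e^{-2iZ}\ge1\}.
\end{align*}
Parametrize $D_2$ by $e^{-2iZ}-1=-ie^{a+\pi ib}$, with $a\in\mathbb R$ and $0\le b\le1$. Define
\[
P_\nu=(1-e^{2iZ})^{-1}\ \text{ on }D_1,\qquad P_\nu=1+ie^{-a-2\pi i\nu b}\ \text{ on }D_2 .
\]
The two formulas agree on the common edge $b=0$. If $Z$ lies on the lower edge of $D_1$, then $-Z$ lies on the edge $b=1$, and $P_\nu(-Z)=\mathcal A(P_\nu(Z))$.

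There are distinguished lifts of $P_\nu$ near both ends of $D$. For large $Z$ we have $1-1/P_\nu=e^{2\pi i\kappa}$, where $\kappa=Z/\pi$ on $D_1$ and $\kappa=Z/\pi+(\frac12-\nu)b+o(1)$ on $D_2$. We take the logarithm of the Hankel root. The Hankel roots at $Z$ and $-Z$, for $Z$ on the lower edge of $D_1$, have sum $o(1)$. By \eqref{mono} and the uniqueness of the Hankel root, this lift satisfies
\begin{equation}\label{equiv}
g(-Z)=g(Z)+\pi i\quad\text{on the lower edge of }D_1.
\end{equation}
For small $Z$ we have $\log P_\nu=-\log|Z|+O(1)$. The power series of $J_{\pm\nu}$ give
\[
\eta_\nu(s)\sim\frac{i\,4^\nu}{2\pi}\Gamma(\nu)\Gamma(\nu+1)e^{-2\nu s}
\]
as $\Re(\nu s)\to-\infty$ with $\Im(\nu s)$ bounded. This is locally uniform in $\nu$; near integers use the maximum principle in $\nu$ with $\nu s$ fixed. Taking logarithms and applying Rouch\'e's theorem, we get a lift near $Z=0$ that is continuous in $\nu$ and equals $\log Z$ for $\nu=\frac12$. For $\nu$ in a compact set, both end lifts exist on fixed connected neighbourhoods of the ends.

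Call $\nu$ \emph{admissible} if $P_\nu$ has a lift on $D$ that extends both end lifts. The value $\frac12$ is admissible, with lift $\log Z$. The admissible set is open, since the part of $D$ between the ends is compact.

\medskip\noindent\emph{Continuation for admissible $\nu$.} By uniqueness, \eqref{equiv} holds on the whole edge. The map $P_\nu$ takes $D_1\cap\{\Re Z<\frac12\pi\}$ homeomorphically onto the half-strip $\Sigma$, and $D_2$ onto the possibly many-sheeted sector $W$, where
\[
\Sigma=\{0\le\Re\eta\le1,\ \Im\eta>0\},\qquad W=\{1+e^{-\ell}:-\tfrac12\pi\le\Im\ell\le2\pi\Re\nu-\tfrac12\pi\}.
\]
So we have branches of $\eta_\nu^{-1}$ over $\Sigma$ and $W$. Adding $n\pi i$, $n\in\mathbb Z$, gives branches over $\mathcal A^n\Sigma$ and $\mathcal A^nW$. By \eqref{equiv}, consecutive branches agree on common sides.

The segments $\mathcal A^n[0,1]$ form a polygonal line that turns clockwise through $2\pi\Re\nu$ at each vertex. The half-strips stand on its edges, and the sectors fill the angles between them. The edges with $2\pi|n|\Re\nu<\frac12\pi$ form a concave graph in $\Im\eta\le0$. By nearest-point projection onto its convex hull, each point of $\Im\eta>0$ lies on exactly one upward normal ray from this graph. Our branches therefore combine into one branch of $\eta_\nu^{-1}$ on $\Im\eta>0$.

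This half-plane corresponds to $0<\Re\kappa<\frac12$. Together with the lift on $\Re Z\ge\frac14\pi$, it continues the Hankel root to $\Re\kappa>0$. In the variable $\ell$, the half-plane, the sector $W$ and the image of the half-plane under $\mathcal A$ cover the strip \eqref{strip}. This gives $S_\nu$.

\medskip\noindent\emph{Passage to the limit.} Let admissible $\nu_n$ tend to $\nu_0$, with $\Re\nu_0\ge0$. The functions $\kappa\mapsto\log X$ and $\log S_{\nu_n}$ are univalent on every disc of radius at most $\frac12$ in their domains. They converge for large $\kappa$, where $X$ is the Hankel root. A sequence of univalent functions on a disc that converges on a subdisc is locally bounded, by Koebe's distortion theorem. By Vitali's theorem, applied along chains of discs, our functions converge locally uniformly on the limit domains.

If $\Re\nu_0>0$, the limits give a lift of $P_{\nu_0}$ extending both end lifts. So the admissible set is also closed, and is the whole half-plane $\Re\nu>0$. The same argument shows that $\log X$ is continuous in $\nu$ and extends continuously to $\Re\nu=0$. For $\Re\nu\le0$ put $X(\kappa,\lambda)=X(\lambda,\kappa)$. The two definitions agree on $\Re\nu=0$, since both continue the Hankel root. Joint holomorphy follows from continuity and the implicit function theorem. For real $\kappa>0$ and $\nu\ge0$, the continuation is the point where the Bessel phase function equals $\pi(\kappa-\frac12)$ (see \cite[\S10.18]{DLMF}). This is $j_{\nu,m}$ for $\kappa=m$.

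Lastly, let $\Re\lambda<\frac14<\Re\kappa$ and $\Im\lambda>0$. Then $|\arg(1-q)|<\frac12\pi$, so
\begin{equation}\label{ext}
X(\kappa,\lambda)=S_{\kappa-\lambda}\bigl(-2\pi i\lambda+\log(1-q)\bigr)
\end{equation}
is defined by \eqref{strip}, and agrees with the earlier function when $\Re\lambda>0$. Conjugation covers $\Im\lambda<0$.\qed

\section{Proof of Theorem \ref{rep}}\label{s4}

We need five lemmas. The first concerns the phase of the Airy function. Define $k$ and $E$ by
\[
e^{2\pi ik(t)}=\frac{K_{1/3}(-it)}{K_{1/3}(it)},\qquad\pi k(t)=t+\tfrac14\pi-E(t),\qquad E(+\infty)=0 .
\]
Setting $\kappa=k(t)$ below equates a ratio of Bessel functions with a ratio of Airy functions, as in the form of Cherry's transformation used in \cite{DunsterA}.

\begin{lemma}\label{airy}
The function $E$ is holomorphic for $|\arg t|<\pi$ and positive for $t>0$, and $k(t_m)=m$. On $\Re t\ge0$ it is bounded and continuous, with $0\le\Re E\le\frac1{12}\pi$, and $\Im E\le0$ if also $\Im t\ge0$. For $y\ge0$,
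\[
e^{2\pi ik(-iy)}=\tfrac12+if,\qquad f>0,\qquad1\le|\tfrac12+if|\le3e^{2y}.
\]
\end{lemma}

\begin{lemma}\label{growth}
Let $R\ge R_0>0$, let $\log x(h)$ be holomorphic for $|h|<R$, and let $p_\nu(x(h))$ be a M\"obius transform of $e^{2\pi ih}$. Then $|x'(0)|\le C_{R_0}(1+|\nu|/R)^{1/3}$.
\end{lemma}

Put $M=\pi^{-1}(\partial_\kappa+\partial_\lambda)X$. It has no zeros, since $p_\nu(X)=e^{2\pi i\kappa}$. Lemma~\ref{growth}, and integration from a Hankel root at fixed $\nu$, give
\begin{equation}\label{poly}
|M|\le C_a(1+|\nu|)^{1/3},\qquad|X|\le C_a(1+|\kappa|+|\lambda|)^{7/3}\qquad(\Re\kappa,\Re\lambda\ge a>0).
\end{equation}

\begin{lemma}\label{psi}
Let $\nu=i\mu$, $\mu>0$. There is an odd holomorphic function $\psi$ on $|u|<1$, real for real $u$, such that for $0<\Re\kappa<\frac12$
\begin{equation}\label{Xpsi}
X=i\psi(u),\qquad u=\exp\Bigl(\frac{i}{2\mu}\log r\Bigr),\qquad r=\frac{1-q}{1-p},\qquad0<\arg r<\pi .
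\end{equation}
Both $\psi$ and $u\psi'$ map each open quadrant of the disc into the corresponding quadrant of the plane. Moreover $\Im\psi(u_2)\le\Im\psi(u_1)$ whenever
\begin{equation}\label{order}
\Im u_1>0,\qquad|u_2|\le|u_1|,\qquad\frac{\Im u_2}{1+|u_2|^2}\le\frac{\Im u_1}{1+|u_1|^2}.
\end{equation}
\end{lemma}

\begin{lemma}\label{elem}
Let $Q=e^{2\pi\mu}>1$ and $p=\frac12+if$, with $f>0$ and $1\le|p|\le3Q$. Then the points $u_j=\exp(\frac i{2\mu}\log r_j)$ given by
\[
r_1=\frac{p}{1-\bar p/Q},\qquad r_2=1-(1-Q^{-1})\bar p
\]
lie in the unit disc and satisfy \eqref{order}.
\end{lemma}

\begin{lemma}\label{tube}
$\Re M>0$ for $\Re\kappa>\frac18$, $\Re\lambda>\frac18$.
\end{lemma}

\noindent\emph{Definition of $w$.} For $\tau>0$ and $-\pi\le\arg\sigma\le0$ put
\[
\kappa=k(i\sigma),\qquad\nu=\frac{i(\tau-\sigma)}\pi,\qquad\text{so that}\quad q=ie^{-2\tau-2iE(i\sigma)} .
\]
Let $\Delta=\frac i{2\pi}\log(1+q)$ and
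\begin{equation}\label{wdef}
w(\sigma,\tau)=\frac{X(\kappa,\lambda)-X(\kappa+\Delta,\lambda+\Delta)}{\pi}=-\Delta\int_0^1M(\kappa+y\Delta,\lambda+y\Delta)\,dy .
\end{equation}
By Lemma~\ref{airy}, $\frac13\pi\le\arg q\le\frac12\pi$ and $|q|\le Ce^{-2\tau}$. Hence $c\le\Re(\lambda+y\Delta)\le\frac14$ for $0\le y\le1$. Also $\Re\kappa\ge\Re\lambda$. So $w$ is well defined, and \eqref{poly} gives the bound in (a).

The shift by $\Delta$ divides $p$ and $q$ by $1+q$. When $\sigma$ is real and less than $\tau$, formula \eqref{Xpsi} therefore applies to the two terms of \eqref{wdef}, with
\begin{equation}\label{rr}
r=\frac{1-q}{1-p}\qquad\text{and}\qquad r^*=\frac1{1+q-p}.
\end{equation}
Note that replacing $r$ by $1/\bar r$ conjugates $u$. For $0<\sigma<\tau$ we have $\Re(1/p)=\frac12$ by Lemma~\ref{airy}, and $q/p$ is real. Hence $r^*=1/\bar r$ and
\begin{equation}\label{real}
\pi w(\sigma,\tau)=2\Re X(\kappa,\lambda)\qquad(0<\sigma<\tau).
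\end{equation}
By analyticity $w$ is real for all $\sigma>0$. We extend it to $0<\arg\sigma\le\pi$ by reflection.

\medskip\noindent\emph{Proof of} (a). Fix $m$ and $\nu>0$, and let
\[
\Phi(\zeta)=X\bigl(k(\zeta t_m),\,k(\zeta t_m)+\zeta\nu\bigr)\qquad(\Re\zeta\ge0).
\]
Both arguments have real part at least $\frac16$, so $\Phi=O(|\zeta|^{7/3})$ at infinity by \eqref{poly}. Also $\Phi$ is real for $\zeta>0$, and $\Re\Phi(\pm iy)=\frac12\pi w(yt_m,y\rho)$ for $y>0$ by \eqref{real}. Subtract from $\Phi$ the integral in \eqref{Phi} below, whose real part is the Poisson integral of these boundary values. By reflection and Liouville's theorem, the difference is an odd polynomial of degree at most $2$. Thus, for some constant $a$,
\begin{equation}\label{Phi}
\Phi(\zeta)=a\zeta+\int_0^\infty\frac{\zeta\,w(yt_m,y\rho)}{\zeta^2+y^2}\,dy .
\end{equation}
For $\zeta=t_n/t_m$ we have $\Phi(\zeta)=j_{\zeta\nu,n}$, and the corresponding solution of \eqref{xi} does not depend on $n$. So \eqref{exp} gives $\Phi\sim\sum\zeta^{1-2s}T_s$ along this sequence. Comparison with \eqref{Phi} yields $a=T_0$ and \eqref{mom}, and $\zeta=1$ yields \eqref{int}. By analytic continuation in $\rho$, these hold for $|\theta|<\pi$ and $|\theta|<\frac12\pi$, respectively.

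\medskip\noindent\emph{Proof of} (b). Let $\arg\sigma=-\pi$ or $\sigma=0$. Then $\nu=i\mu$ with $\pi\mu=\tau+|\sigma|$. By Lemma~\ref{airy}, $p$ satisfies the hypotheses of Lemma~\ref{elem}. In \eqref{rr} we have $1/\bar r=r_1$ and $1/\bar r^*=r_2$. Lemmas~\ref{psi} and~\ref{elem} give
\[
\pi\Re w=\Im\psi(u_1)-\Im\psi(u_2)\ge0 .
\]
The inequality is strict at $\sigma=0$, where $Q^{-1}<|r_2|^2<1$ and so $\Im u_2<0$. Thus $\Re w\ge0$ on both sides of the cut. Since $w=O(|\sigma|^{1/3})$ and $\frac13<\frac12$, the Phragm\'en--Lindel\"of principle gives $\Re w>0$ in the cut plane.

\medskip\noindent\emph{Proof of} (c). Fix $\beta>0$ and let $G(\tau)=e^{2\tau}w(\beta\tau,\tau)$. For $\Re\tau>\log2$ and $\Im\tau\le0$, Lemma~\ref{airy} gives $\Re\kappa,\Re\lambda\ge\frac16$ and $|q|<\frac14$. Hence $|\arg(1+yq)|\le\arcsin\frac14<\frac1{12}\pi$ for $0\le y\le1$, and $|\Re\Delta|<\frac1{24}$. So \eqref{wdef} continues to these $\tau$, with the segment inside the domain of Lemma~\ref{tube}:
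\begin{equation}\label{G}
G=\frac{e^{-2iE(i\beta\tau)}}{2\pi}\int_0^1\frac{dy}{1+yq}\int_0^1M(\kappa+y\Delta,\lambda+y\Delta)\,dy .
\end{equation}
Therefore $|\arg G|\le(\frac16+\frac1{12}+\frac12)\pi=\frac34\pi$. By reflection, $G^{2/3}$ has positive real part on $\Re\tau>\log2$. The Schwarz--Pick lemma now gives \eqref{logder}.

We next show that
\begin{equation}\label{Mreal}
M(\kappa,\lambda)\asymp(\lambda/\kappa)^{1/3}\qquad(\lambda\ge\kappa\ge1).
\end{equation}
By (a), $j_{\nu,n}-T_0$ is bounded uniformly in $n$ and $\nu\ge0$. By \eqref{xi}, the derivative of $T_0$ with respect to $t=t_m$ is $z(z^2-1)^{-1/2}\asymp(1+\nu/t)^{1/3}$. Take $n=\lceil C\kappa\rceil$ with $C$ large. Then
\[
\pi\int_n^{2n}M(y,y+\nu)\,dy=j_{\nu,2n}-j_{\nu,n}\asymp n(\lambda/\kappa)^{1/3}.
\]
The integrand is $\asymp M(\kappa,\lambda)$, by Lemma~\ref{tube} and Harnack's inequality. This proves \eqref{Mreal}.

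Now let $\tau=1-ix$, $x>0$. Use the hyperbolic metric of the half-plane with real part greater than $\frac18$. The two arguments of $M$ in \eqref{G} are within distance $C+\log(|\tau|/x)$ of $1+\beta|\tau|$ and $1+|\tau|$, respectively. Let
\[
\widetilde B(\tau)=\left\{\frac{1+(1+\beta)\tau}{1+\min(1,\beta)\tau}\right\}^{1/3}.
\]
Applying the Schwarz--Pick lemma in each argument, and then \eqref{Mreal}, we obtain
\[
\bigl|\log|G/\widetilde B|\bigr|\le C+2\log(|\tau|/x).
\]
The last term is integrable over $x>0$. The function $\log(G/\widetilde B)$ has bounded imaginary part on $\Re\tau\ge1$, so it is the Poisson integral of its boundary values. Hence $G\asymp\widetilde B$ for $\tau\ge2$, uniformly in $\beta$.

\medskip\noindent\emph{Proof of} (d). By conjugation we may take $\theta>0$. By Plemelj's formula, the limit of the integral in \eqref{int} at $\theta=\frac12\pi$ from the right exceeds its limit from the left by $\pi w(-it_m,|\rho|)$. Since $j_{\nu,m}$ and $T_0$ have no jump, this is the boundary value of $\Omega$. Put $\lambda=m+\nu$. Then \eqref{wdef}, \eqref{ext} and analytic continuation give
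\begin{equation}\label{Om}
\Omega=S_{-\nu}\bigl(-2\pi i\lambda+\log(1-q)\bigr)-S_{-\nu}(-2\pi i\lambda)\qquad(\tfrac12\pi<\theta<\pi).
\end{equation}
Here $q=ie^{2i\rho-2iE(t_m)}$. For $\theta\le\pi-\delta$ it follows that $|q|<1$ and $|1-q|\ge c_\delta$. Hence
\[
|\arg(1-q)|\le\tfrac12\pi-c_\delta,\qquad|\log(1-q)|\le C_\delta e^{-2\Im\rho}.
\]
Since $\Re\lambda\le\frac14$ and $m\ge1$, both points in \eqref{Om} lie in the strip \eqref{strip} for the order $-\nu$, at distance at least $c_\delta$ from its edges. Lemma~\ref{growth} gives $|\Omega|\le C_\delta(1+|\nu|)^{1/3}e^{-2\Im\rho}$. This suffices when $|\rho|\le C_\delta$.

For larger $|\rho|$ we have $|\Delta|\asymp e^{-2\Im\rho}$, and
\[
\Omega=-\pi\Delta\int_0^1M(m+y\Delta,\lambda+y\Delta)\,dy,
\]
with $X$ continued to $\Re\kappa>\frac14$, $|\arg\lambda|<\pi$. Lemma~\ref{growth} applies with $R=c_\delta\min(m,|\rho|)$ and gives $|M|\le C_\delta B(t_m,|\rho|)$. The upper bound follows.

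If $\Im\rho=m$, then $\lambda/m$ lies in a fixed compact connected subset of the cut plane that contains $1$. On a fixed neighbourhood of this set, $|M(m,\lambda)|\le C_\delta$ by Lemma~\ref{growth}. Apply Harnack's inequality to $\log(C_\delta/|M|)$, using $M(m,m)\asymp1$ from \eqref{Mreal}. This gives $|M(m,\lambda)|\ge c_\delta$. By Cauchy's estimate, $M$ varies by $O(|\Delta|)$ along the segment. The lower bound follows.\qed

\appendix
\section{Proofs of Lemmas \ref{airy}--\ref{tube}}\label{sA}

\begin{proof}[Proof of Lemma \ref{airy}]
The function $K_{1/3}(x)$ has no zeros for $|\arg x|<\frac32\pi$, because the zeros of $\mathrm{Ai}$ are negative. So $E$ is holomorphic for $|\arg t|<\pi$. On $\Re t\ge0$ it is continuous at $0$ and is $O(1/t)$ at infinity. By \cite[Eq.~10.34.2]{DLMF},
\[
e^{2\pi ik(-iy)}=e^{\pi i/3}+\pi i\,I_{1/3}(y)/K_{1/3}(y)=\tfrac12+if,
\]
where $f$ increases from $\frac12\sqrt3$ to $\infty$. Thus $g(y):=\Re E(\pm iy)=\frac12\operatorname{arccot}2f$ decreases from $\frac1{12}\pi$ to $0$. Poisson's formula, integrated by parts, gives
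\[
E(t)=\frac2\pi\int_0^\infty\arctan(y/t)\,|g'(y)|\,dy\qquad(\Re t>0).
\]
The inequalities for $E$ follow. For $t>0$, the Wronskian shows that $k$ increases from $\frac16$. By \cite[Eq.~9.6.6]{DLMF}, $k$ is an integer exactly when $\mathrm{Ai}(-(3t/2)^{2/3})=0$. Hence $k(t_m)=m$. Finally,
\[
\frac{\pi I_{1/3}(y)}{e^{2y}K_{1/3}(y)}\le\frac{\pi I_0(y)}{e^{2y}K_0(y)}\le\frac{\int_0^2e^{-xy}\{x(2-x)\}^{-1/2}dx}{\int_0^2e^{-xy}\{x(2+x)\}^{-1/2}dx}\le\frac\pi{\operatorname{arccosh}3}<2 .
\]
The quotient of integrals is largest at $y=0$ because the quotient of the integrands increases with $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
By the chain rule, the Schwarzian derivative of $\log x$ is $2\pi^2-2(1-\nu^2/x^2)x'^2$. Also $\log x$ is univalent on discs of radius $r\le\frac12$. The Kraus--Nehari theorem \cite{Duren} bounds its Schwarzian at the centre of such a disc by $6/r^2$. Hence
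\[
|1-\nu^2/x^2|^{1/2}|x'|\le C_{R_0}\qquad(|h|\le R/2).
\]
If $d$ is the distance from $x$ to $\{\nu,-\nu\}$, then $|1-\nu^2/x^2|\ge d/(d+|\nu|)$. Let $\Lambda$ be the diameter of the image of a radius of $|h|\le R/2$. That image has length at least $\Lambda/2$ in the set $d\ge\Lambda/8$. So $\Lambda^{3/2}(\Lambda+8|\nu|)^{-1/2}\le C_{R_0}R$, which gives $\Lambda\le C_{R_0}R(1+|\nu|/R)^{1/3}$. Cauchy's estimate finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{psi}]
Let $\Pi(Y)=\pi\mu I_\nu(Y)I_{-\nu}(Y)/\sinh\pi\mu$. This function is even, entire and positive on both axes, and $\Pi(0)=1$. Put
\[
u(Y)=\exp\left(-\int_Y^\infty\frac{dy}{y\Pi(y)}\right)\qquad(Y>0).
\]
By the Wronskian, $u^{-2\nu}=I_{-\nu}/I_\nu$. The function $u$ continues analytically to $Y=0$, where it is odd and $u'(0)>0$. It maps $(0,\infty)$ onto $(0,1)$. It also maps the positive imaginary axis onto itself, because $y\Pi(iy)$ is bounded. Let $\psi$ be its inverse near $0$, and put $g=u\psi'=\psi\Pi(\psi)$.

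Let $r_0\le1$ be the largest radius of a disc in which $\psi$ is holomorphic and $g$ preserves the quadrants. Then $r_0>0$, and radial integration shows that $\psi$ also preserves the quadrants there. Suppose that $r_0<1$. With $u=re^{i\phi}$ we have $\partial_\phi\psi=ig$. Hence $|\Re\psi|\le\psi(r)$ and $|\Im\psi|\le|\psi(ir)|$, so $\psi$ is bounded. Its differential equation then continues it across $|u|=r_0$, and shows that $g\ne0$ for $u\neq0$.

On $|u|=r_0$, $0\le\phi\le\frac12\pi$, write $\log g=a+i\omega$ and $\vartheta=\arg\psi$. Then $0\le\omega\le\frac12\pi$, and $0<\vartheta<\frac12\pi$ except at the ends. The Schwarzian derivative of $\psi$ with respect to $\log u$ is $2\mu^2+2g^2-(2\mu^2+\frac12)g^2/\psi^2$. Taking imaginary parts, with primes for $d/d\phi$, we get
\[
\omega''-a'\omega'=-2|g|^2\sin2\omega+(2\mu^2+\tfrac12)|g/\psi|^2\sin(2\omega-2\vartheta).
\]
Both $y=\omega$ and $y=\frac12\pi-\omega$ therefore satisfy an equation of the form
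\[
y''-a'y'+b(\phi)y=-(2\mu^2+\tfrac12)|g/\psi|^2\cos2y\,\sin2\vartheta
\]
with $b$ continuous. If $y=y'=0$ at some point, variation of parameters gives $y<0$ at nearby interior points, which is impossible. So $0<\omega<\frac12\pi$ in the interior, and $\omega'>0$ at both ends. These inequalities persist on slightly larger circles, contrary to the choice of $r_0$. Hence $r_0=1$.

The equation $p_\nu(iY)=p$ is equivalent to $I_{-\nu}(Y)/I_\nu(Y)=(1-q)/(1-p)$, so $i\psi(u)$ solves it. As $u\to1^-$ we have $\psi\to+\infty$, $\Im\kappa\to+\infty$ and $\Re\kappa\to\frac14$. So this solution is the Hankel root, and \eqref{Xpsi} follows.

In the first quadrant of the disc, the maximum principle gives $\arg g\ge\arg\{u/(1+u^2)\}$: there is equality on the two radii, and the right side vanishes on the arc. Thus $\Im\{(1+u^2)\psi'\}\ge0$. This says that $\Im\psi$ is nondecreasing as $|u|$ increases along a level curve of $\Im\arctan u$, that is, of $\Im u/(1+|u|^2)$. Also $\Im\psi$ increases with $\phi$ on circles.

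Now assume \eqref{order}. If $\Im u_2\le0$, the conclusion is clear. Otherwise, by symmetry, take both points in the closed first quadrant. Move from $u_2$ along its level curve to the circle $|u|=|u_1|$, and then along that circle to $u_1$. On neither arc does $\Im\psi$ decrease.
\end{proof}

\begin{proof}[Proof of Lemma \ref{elem}]
Put
\[
L=\log Q,\quad b=1-Q^{-1},\quad v=b(1-b)\le\tfrac14,\quad n=(Q-1)^2/Q,\quad d=|p|^{-2},\quad\gamma=d/v .
\]
Both $r_j$ lie in the upper half-plane. Let $A_j=|r_j|^2$ and $\alpha_j=\arg r_j$. Then $u_j=e^{-h_j+i\phi_j}$, with $h_j=\pi\alpha_j/L>0$ and $\phi_j=\pi\log A_j/(2L)$. Using $p+\bar p=1$, we find $r_2/r_1=1+vd\bar p^3$ and
\begin{gather}
A_1=\frac{Q^2}{1+\gamma n},\qquad A_2=\frac1Q+\frac{Q-1}\gamma,\qquad\frac{A_2}{A_1}=1-\Bigl(3-\frac1\gamma\Bigr)v+\gamma v^2,\label{A1}\\
\sin^2\alpha_1=\frac{b(1-d/4)\gamma n}{1+\gamma n},\qquad\sin(\alpha_2-\alpha_1)=\frac{(1-d)\sin\alpha_2}{(1+\gamma n)^{1/2}} .\label{A2}
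\end{gather}
Since $d\le1$, we have $h_2\ge h_1$ and $1<A_1<Q^2$, so $0<\phi_1<\pi$. It remains to prove
\begin{equation}\label{goal}
\frac{\sin\phi_2}{\sin\phi_1}\le\frac{\cosh h_2}{\cosh h_1}.
\end{equation}

As $|p|\le3Q$, we have $Q^{-1}<A_2\le1+9(Q-1)^2<Q^4$. Thus $-\frac12\pi<\phi_2<2\pi$. So the left side of \eqref{goal} can exceed $1$ only if $|\phi_2-\frac12\pi|<|\phi_1-\frac12\pi|$, that is, only if $(A_1-A_2)(A_1A_2-Q^2)>0$. For $\gamma\ge1$, \eqref{A1} gives $A_2\le A_1$ and $A_1A_2\le Q^2$. The second of these is reversed for $\gamma<1$, and the first for $\gamma\le\frac13$. We may therefore assume that $\frac13<\gamma<1$ and $A_1>A_2$.

Now $d<\frac14$ and $3-1/\gamma\le\frac94\gamma$, so $\log(A_1/A_2)\le-\log(1-\frac94d)\le\frac{10}3d$. Since $y^{-1}\sin y$ decreases on $(0,\pi)$ and $\log(1+\gamma n)\ge\gamma\log(1+n)$,
\[
\frac{\sin\phi_2}{\sin\phi_1}\le\frac{\pi-\phi_2}{\pi-\phi_1}=1+\frac{\log(A_1/A_2)}{\log(1+\gamma n)}\le1+\frac{10v}{3\log(1+n)} .
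\]
The last expression in \eqref{A2} decreases as $d$ increases, and at $d=v$ it equals $(v-v^2/4)^{1/2}>\sin\sqrt v$. Hence $\alpha_2-\alpha_1>\sqrt v$, and
\[
\frac{\cosh h_2}{\cosh h_1}\ge1+\frac{\pi^2v}{2L^2}+\frac{\pi\sqrt v}L\tanh h_1 .
\]
It is therefore enough to show that
\[
\frac{10L^2}{3\log(1+n)}\le\frac{\pi^2}2+\frac{\pi L\tanh h_1}{\sqrt v}.
\]

If $L\le1$, then $n\ge L^2$ gives $\log(1+n)\ge L^2\log2$. The left side is then at most $10/(3\log2)<\pi^2/2$.

If $L>1$, then $\log(1+n)=L+\log(1-v)>0.71L$, so the left side is less than $4.7L$. Also $b>0.63$ and $\gamma n>\frac13$. By \eqref{A2}, $\alpha_1>0.384$, and hence $L\tanh h_1>\tanh1.2>0.83$. As $v<e^{-L}$, the right side exceeds $4.9+2.6e^{L/2}$. Finally, the minimum of $4.9+2.6e^{L/2}-4.7L$ is $14.3-9.4\log(47/13)>2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tube}]
We have $M>0$ at real points. By \eqref{poly} and the Phragm\'en--Lindel\"of principle in each variable, it is enough to show that $\Re M\ge0$ when $\Re\kappa=\Re\lambda=\frac18$. By symmetry and continuity take $\nu=i\mu$, $\mu>0$. The substitution $(\kappa,\lambda)\mapsto(\bar\lambda,\bar\kappa)$ conjugates $M$, so we may also assume $|pq|\le1$. Put
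\[
\mathsf c=\cosh\pi\mu,\quad\mathsf s=\sinh\pi\mu,\quad F=\frac{ie^{\pi\mu}}p-i\mathsf c,\quad
V_\pm=\frac{F^2+\mathsf s^2}{F\pm i\mathsf c}=F\mp i\mathsf c-\frac1{F\pm i\mathsf c}.
\]
The strip $0<\Re\kappa<\frac12$ corresponds to $\Re F>0$. Our points satisfy $\arg(F+i\mathsf c)=\frac14\pi$ and $|F+i\mathsf c|\ge1$, so $\Re V_+\ge0$. From \eqref{Xpsi},
\[
r=\frac{F+i\mathsf s}{F-i\mathsf s},\qquad M=\frac{2\mathsf s}{\mu}\,\frac{u\psi'(u)}{V_+}.
\]
Moreover $\arg u$ has the sign of $\Im F$, and $\pm\arg u\le\frac12\pi$ exactly when $|F\mp i\mathsf c|\ge1$.

If $\Im F\le0$, then $\Im V_+\le2\Im F\le0$. So $V_+$ and $u\psi'$ both lie in the closed fourth quadrant, and $\Re M\ge0$.

For $\Im F>0$, consider the region $U=\{\Re F>0,\ \Im F>0,\ |F-i\mathsf c|>1\}$. There $\Re V_->0$ and $0<\arg(u\psi')<\frac12\pi$. On the real part of its boundary, $\arg(u\psi')=0\le\arg V_-$. On the rest of the boundary, $\arg V_-=\frac12\pi$. By the maximum principle, $\arg(u\psi')\le\arg V_-$ in $U$. Our points have $\Re F>\mathsf c$, so they lie in $U$, and
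\[
-\tfrac12\pi\le-\arg V_+\le\arg M\le\arg\frac{V_-}{V_+}=\arg\frac{F+i\mathsf c}{F-i\mathsf c}<\tfrac12\pi.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{DunsterA} T.~M. Dunster, \emph{Uniform asymptotic expansions for the zeros of Bessel functions}, SIAM J. Math. Anal., 56 (2024); arXiv:2310.16016.

\bibitem{DunsterB} T.~M. Dunster, \emph{Error bounds for a uniform asymptotic approximation of the zeros of the Bessel function $J_\nu(x)$}, arXiv:2405.08208.

\bibitem{DunsterC} T.~M. Dunster, \emph{Uniform asymptotic expansions for Bessel functions of imaginary order and their zeros}, arXiv:2412.12595.

\bibitem{Duren} P.~L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{EL} \'A. Elbert and A. Laforgia, \emph{On the square of the zeros of Bessel functions}, SIAM J. Math. Anal., 15 (1984), pp.~206--212.

\bibitem{FLPS} N. Filonov, M. Levitin, I. Polterovich and D.~A. Sher, \emph{Uniform enclosures for the phase and zeros of Bessel functions and their derivatives}, SIAM J. Math. Anal., 56 (2024); arXiv:2402.06956.

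\bibitem{GM} S. Gupta and M. Mj, \emph{Meromorphic projective structures, grafting and the monodromy map}, arXiv:1904.03804.

\bibitem{Nemes} G. Nemes, \emph{Proofs of two conjectures on the real zeros of the cylinder and Airy functions}, SIAM J. Math. Anal., 53 (2021), pp.~4328--4349.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov/}.

\bibitem{Olver54} F.~W.~J. Olver, \emph{The asymptotic expansion of Bessel functions of large order}, Philos. Trans. Roy. Soc. London Ser. A, 247 (1954), pp.~328--368.

\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, A K Peters, Wellesley, MA, 1997.

\bibitem{QW} C.~K. Qu and R. Wong, \emph{``Best possible'' upper and lower bounds for the zeros of the Bessel function $J_\nu(x)$}, Trans. Amer. Math. Soc., 351 (1999), pp.~2833--2859.

\end{thebibliography}
\end{document}
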